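\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\emph{#1}}
\newcommand{\fld}[1]{\mathit{#1}}
\newcommand{\Dir}{\fld{Dir}}
\newcommand{\Behind}{\fld{Behind}}
\newcommand{\Clock}{\fld{Clock}}
\newcommand{\Spent}{\fld{Spent}}
\newcommand{\tape}{\fld{tape}}
\newcommand{\code}[1]{\langle #1\rangle}

\begin{document}

\title{A Turing Machine Resisting Bursts Of Faults\\ At The Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-tape Turing machines whose transition function may be violated by
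an adversary. Suppose that the faults in any $V$ consecutive steps can be
covered by $k$ bursts of length $\beta$. For a suitable $V=O(k^2\beta)$ we
construct a machine that simulates a given fault-free machine under this
condition, and we show that this is impossible in general when
$V\le k^2\beta/256$. For $k=1$ this lowers the distance required between bursts
from the $O(\beta^2)$ of \c{C}apuni and G\'acs to the optimal $O(\beta)$. For
$\beta=1$ it shows that the number of arbitrarily placed faults that can be
tolerated in every $V$ steps is of order $\sqrt V$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

A fault of a Turing machine is a step in which the new state, the symbol written
and the move of the head are arbitrary. How frequent may faults be, in the worst
case, if a one-tape machine is still to carry out computations of unbounded
length? We answer this question up to a constant factor.

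The study of reliable computation with unreliable components began with von
Neumann's work on circuits~\cite{vN}; for worst-case faults in circuits see the
recent paper~\cite{ABGNV}. Reliable one-dimensional cellular automata were
constructed by G\'acs~\cite{G86,G01}. The work closest to ours is that of
\c{C}apuni and G\'acs~\cite{CG12}. Given a machine $M_2$ and a bound $\beta$,
they build a machine that simulates $M_2$ under bursts of at most $\beta$ faulty
steps, provided that consecutive bursts are $V=O(\beta^2)$ steps apart. The
slowdown is also $V$, and the implied constant depends on $M_2$. To our
knowledge this is the best worst-case bound so far, and no nontrivial lower
bound was known.

Later work turned to random faults. \c{C}apuni's thesis~\cite{C13} treats
independent faults of small constant probability, with polynomial overhead.
In~\cite{CG21}, \c{C}apuni and G\'acs simulate $T$ steps under such noise in time
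$T(\log T)^{O(\log\log\log T)}$. These results and ours do not imply each other.
They give no guarantee for an individual pattern of faults, while random noise
eventually violates the condition we impose.

We improve the theorem of~\cite{CG12} in three ways. The distance between
bursts, and with it the slowdown, becomes $O(\beta)$, with a constant
independent of $M_2$. The bursts need not be isolated: any $k$ of them may fall
into each window of $O(k^2\beta)$ steps, so that new faults can strike repeatedly
during recovery. Finally, we prove that the order $k^2\beta$ is optimal.

\subsection{Containing the damage}

A fault can put the control into any state, so the correct steps that follow it
may do more harm than the fault itself. Our machine makes no attempt to tell
whether its state is trustworthy. It works in \df{rounds}, each of which starts
with an empty memory, reads $O(k\beta)$ cells, and is allowed to change only
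$O(\beta)$ of them. A burst then costs a constant number of rounds, and one
simulated step takes $O(k)$ rounds.

Spoiled rounds must also be kept from carrying the head far away. For this, the
cells outside a working area, the \df{cage}, are \df{closed}, and the head cannot
pass a closed cell without spending one of its changes on it. The cage has to
move with the simulated head, and the machine cannot look behind closed cells to
check that none was left open. We therefore tie the position of the cage to a
unary counter kept inside it, which a spoiled round can alter only slightly.

Several ingredients are borrowed. Colonies and addresses come
from~\cite{G86,CG12}, and the use of the Misra--Gries algorithm~\cite{MG} for
voting comes from~\cite{CG12}. To keep damage from piling up where the head turns
we use \df{feathering}, an idea of~\cite{CG21}. The lower bound uses the crossing
sequences of Hennie~\cite{H65}. Apart from~\cite{MG}, the proofs depend on none of
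these papers.

\subsection{Turing machines}

We use the model of~\cite{CG12}. A machine has a finite set $\Gamma$ of states, a
finite alphabet $\Sigma$ containing $0$, $1$ and a blank, a tape indexed by
$\mathbb Z$, and a transition function
\[
 \delta:\Sigma\times\Gamma\to\Sigma\times\Gamma\times\{-1,0,1\}.
\]
Some states are \df{final}: after reaching one, the machine stays in final states
and leaves the tape unchanged. In a \df{starting configuration} the machine is in
its starting state and the head is at $0$. We write $M(x,t)$ for the configuration
after $t$ steps on the binary input $x$, written from position $0$, and
$M(x,t).\tape[p]$ for the content of its cell $p$.

\begin{definition}[Noisy history]
A \df{run} is a sequence of configurations $\eta(0),\eta(1),\dots$ in which step
$t$ turns $\eta(t)$ into $\eta(t+1)$ by rewriting the observed cell, setting the
state, and moving the head by at most one cell. The step is a \df{fault} if it
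does not follow $\delta$. A \df{history} is a run from a starting configuration.
It is \df{$(k,\beta,V)$-noisy} if the faults among any $V$ consecutive steps can
be covered by $k$ intervals of $\beta$ steps.
\end{definition}

The histories considered in~\cite{CG12}, with bursts of length at most $\beta$
separated by at least $V$ steps, are $(1,\beta,V)$-noisy.

\subsection{Codes}

The input has to be stored redundantly. Given a block size $Q$, the interval
$[iQ,(i+1)Q)$ is called \df{colony} $i$. It represents cell $i$ of the simulated
machine.

\begin{definition}[Block code]
A \df{block code} $\varphi_*$ maps each input $x$ of a machine $M_2$ to a starting
configuration of a machine $M_1$, by replacing the symbol in cell $i$ with a fixed
codeword of length $Q$ in colony $i$. The blank is replaced with blanks. A
constant number of colonies around the origin may use codewords of their own.
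\end{definition}

As in~\cite{CG12}, the exception serves to mark the initial position and state of
the simulated head.

\subsection{The result}

\begin{theorem}[Main]\label{thm:main}
There are absolute constants $C_Q,C_V$ with the following property. Let $M_2$ be a
Turing machine with states $\Gamma_2$ and alphabet $\Sigma_2$, let
$k,\beta\ge1$ be integers, and put
\[
 Q=C_Q\,k\beta,\qquad V=C_V\,k^2\beta .
\]
One can construct a machine $M_1$ whose numbers of states and symbols are
polynomial in $Q$, $|\Gamma_2|$ and $|\Sigma_2|$, a block code $\varphi_*$ of
block size $Q$, and a map $f$ from the alphabet of $M_1$ to $\Sigma_2$, for which
the following is true.

Let $M_2$ on input $x$ first enter a final state at time $T\ge1$, let $\eta$ be a
$(k,\beta,V)$-noisy history of $M_1$ starting from $\varphi_*(x)$, and let
$t\ge VT$.
\begin{enumerate}[\upshape(a)]
\item For every $i$, at least $0.98Q$ cells $p$ of colony $i$ satisfy
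\[
 f(\eta(t).\tape[p])=M_2(x,T).\tape[i].
\]
\item If $k=1$ and the $V$ steps preceding time $t$ contain no fault, then
\[
 f(\eta(t).\tape[0])=M_2(x,T).\tape[0].
\]
\end{enumerate}
\end{theorem}

Part (b) is the conclusion of the main theorem of~\cite{CG12}, with $O(\beta)$ in
place of $O(\beta^2)$. For $k>1$ we read the result by majority, as in (a), and
then no quiet interval is needed.

\begin{remark}
Since $Q$ and $V$ do not depend on $M_2$, the slowdown can be traded for alphabet
size. Pack $V$ cells of $M_2$ into one, so that $V$ steps take $O(1)$
steps~\cite{HS}, and apply the theorem to the packed machine and packed input.
The result appears after $O(T+V)$ steps, with an alphabet exponential in $V$.
\end{remark}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $V\le k^2\beta/256$ and $a\ge1$, and let $M$ be any Turing machine. Consider
two starting configurations of $M$ that agree on all cells $\le a+k\beta+V$.
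\begin{enumerate}[\upshape(a)]
\item There are $(k,\beta,V)$-noisy histories from these configurations whose
tapes agree, at all times, on all cells $<a$.
\item For each $t\ge V$ there are $(k,\beta,V)$-noisy histories from these
configurations, with no fault in the $V$ steps preceding time $t$, whose tapes
agree at time $t$ on all cells $<a-V$.
\end{enumerate}
\end{theorem}

Let $M_2$ copy the last bit of its input to cell $0$, and take two long inputs
that differ only in this bit. Theorem~\ref{thm:lower} shows that for
$V\le k^2\beta/256$ neither conclusion of Theorem~\ref{thm:main} can hold,
whatever the block size, the size of $M_1$ and the running time. The order $\beta$
is also necessary in the exact setting of~\cite{CG12}: if bursts may follow each
other after $\beta$ steps, each of them can walk the head back to the origin.

Section~\ref{sec:structure} describes the fields of $M_1$ and the restrictions
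built into its transition function, and Section~\ref{sec:sim} gives its program.
Section~\ref{sec:faults} measures the effect of faults.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Program Structure}\label{sec:structure}

\subsection{Fields}

The colonies will store symbols of an alphabet $\Lambda$, defined in
Section~\ref{sec:schedule}, which contains a blank. A cell of $M_1$ has two fields.
\begin{enumerate}[1.]
\item Its \df{flag} is \df{open} or \df{closed}.
\item Its \df{data} is either blank, or a pair consisting of an \df{address}
modulo $Q$ and a nonblank \df{value} in $\Lambda$. Blank data is said to have the
blank value.
\end{enumerate}
The blank symbol of $M_1$ is the closed cell with blank data.

The state has the following fields, where $W=O(Q)$ is fixed in
Section~\ref{sec:round}.
\begin{enumerate}[1.]
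\item $\Dir\in\{-1,1\}$ and $\Behind\in\{\text{open},\text{closed}\}$. Every
transition moves the head. It records the direction in $\Dir$, and the flag it
leaves in the departed cell in $\Behind$.
\item Counters $\Clock\in\{0,\dots,W\}$ and $\Spent\in\{0,\dots,14\beta\}$,
initially $0$.
\item A constant number of registers, each holding an integer of size $O(Q)$ or an
element of $\Lambda$.
\end{enumerate}
A state is \df{fresh} if all fields except $\Dir$ and $\Behind$ have their initial
values. A \df{round} is the work done from one fresh state to the next. The
machine $M_1$ has no final states.

\subsection{Rules}

The transition function obeys three rules in \emph{every} state, including those
reachable only through a fault.
\begin{enumerate}[(R1)]
\item If the observed cell is closed and stays closed, the head moves in direction
$-\Dir$.
\item An open cell may be closed only if $\Behind=\text{closed}$, and the head
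then moves in direction $\Dir$.
\item The observed cell may be changed only if $\Spent<14\beta$. A transition that
does not enter a fresh state increments $\Clock$, and also increments $\Spent$ if
it changes the cell. If $\Clock=W$, a fresh state must be entered.
\end{enumerate}
Whenever the program below is undefined, or asks for something these rules forbid,
the machine \df{aborts}: it leaves the cell unchanged, moves in direction $-\Dir$
and enters a fresh state. Thus, from any configuration and in the absence of
faults, a fresh state is reached within $W+1$ steps and with at most $14\beta$
changes to the tape.

\section{The Simulation}\label{sec:sim}

\subsection{Feathering}

We first replace $M_2$ with a machine that cannot linger near a cell without
visiting it. This auxiliary machine is allowed to stop.

\begin{lemma}[Feathering]\label{lem:feather}
There is a machine $N$ with $O(|\Gamma_2|)$ states and $O(|\Sigma_2|)$ symbols,
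which moves in every step and has a track with alphabet $\Sigma_2$, such that:
\begin{enumerate}[\upshape(a)]
\item If $M_2$ first enters a final state at time $T\ge1$, then after at most $9T$
steps of $N$ this track holds $M_2(x,T).\tape$ and never changes again. If $k=1$,
then $N$ stops at cell $0$ within $9T$ steps. If $k>1$, it never stops.
\item During any time interval in which the head of $N$ avoids a cell $z$, the
number of times it is within distance $5$ of $z$ is bounded by an absolute
constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'$ simulate $M_2$, replacing each stationary step with two moves. After
$M_2$ enters a final state, $M'$ moves right forever if $k>1$. If $k=1$, it returns
to cell $0$ and stops; for this it marks cell $0$ at the start and remembers on
which side of it the head is. It then takes at most $3T$ steps in all.

The machine $N$ simulates $M'$ with two additional marks per cell, one for each
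direction of turning, initially clear. Suppose $M'$ has entered cell $h$ from the
left and is about to move left. After writing, $N$ walks to the first cell
$h'\ge h$ whose left-turn mark is clear, clearing these marks in $h,\dots,h'-1$.
It sets the mark in $h'$ and walks back to $h-1$, guided by a temporary bookmark
in $h$. Turns to the right are treated symmetrically. A step of $M'$ sets at most
one mark, and costs one step of $N$ plus two for each mark cleared. Hence $n$
steps of $M'$ cost at most $3n$ steps, which proves (a).

By construction, between two left turns at the same cell the head of $N$ moves
right from that cell. For (b), assume by symmetry that the head stays to the left
of $z$. Let $u_r$ count the moves from $z-r-1$ to $z-r$ in the time interval, so
$u_0=0$. Such a move ends the interval, or is followed by a move to $z-r+1$, or by
a left turn. There are at most $u_{r-1}+1$ left turns at $z-r$, so
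$u_r\le2u_{r-1}+2$. The cell $z-r$ is visited at most $u_r+u_{r-1}+2$ times, and
(b) follows.
\end{proof}

\subsection{The schedule}\label{sec:schedule}

Next we split each step of $N$ into three changes of a single cell. Let $\Lambda$
consist of the symbols of $N$ and of the triples $(a,q,\text{active})$ and
$(a,q,\text{pending})$, where $a$ is a symbol and $q$ a state of $N$. A
configuration of $N$ is written as its tape, with $(a,q,\text{active})$ at the
head position $h$. Suppose the transition is $(a,q)\mapsto(a',q',d)$ and cell
$h+d$ holds $b$. We write, in this order,
\[
 (b,q',\text{pending})\text{ into }h+d,\qquad
 a'\text{ into }h,\qquad
 (b,q',\text{active})\text{ into }h+d .
\]
This gives a sequence of tapes $Y_0,Y_1,\dots\in\Lambda^{\mathbb Z}$, the
\df{schedule}. Let $i_j$ be the unique position where $Y_{j+1}$ differs from
$Y_j$. Let $c_j$ be the position of the active triple of $Y_j$ if there is one,
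and of the pending triple otherwise. If $N$ stops, the schedule has a last tape
$Y_L$. We then put $Y_{L+1}=Y_L$ and $c_{L+1}=c_L=0$, and leave $i_L$ undefined.

The schedule has the following properties.
\begin{enumerate}[(S1)]
\item $|i_j-c_j|\le1$, $|c_{j+1}-c_j|\le1$ and $i_{j+1}\ne i_j$.
\item Neither $Y_j$ nor $Y_{j+1}$ is blank at position $c_{j+1}$.
\item The restriction of $Y_j$ to any interval containing $[c_j-1,c_j+1]$ shows
whether $Y_j$ is the last tape. It determines $Y_{j+1}(i_j)$ and the positions
$c_j,i_j,c_{j+1}$ relative to the interval.
\item For an absolute constant $A$ and every $z$, any sequence of consecutive
indices $j$ with $c_j\ne z$ contains at most $A$ indices with $|c_j-z|\le5$.
\end{enumerate}
The first three are immediate. The fourth follows from
Lemma~\ref{lem:feather}(b), since $c_j$ runs through the head positions of $N$,
repeating each at most three times.

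\subsection{Coding}

We fix the parameters
\begin{equation}\label{eq:par}
 G=800(A+2)k\beta,\qquad g=3G,\qquad Q=100g .
\end{equation}
For $Y\in\Lambda^{\mathbb Z}$ and a cell $p$ of colony $i$, let $\code{Y}(p)$ be
blank if $Y(i)$ is blank, and $(p\bmod Q,\,Y(i))$ otherwise. In \df{work period}
$j$, the machine will change the data of colony $i_j$ from $\code{Y_j}$ to
$\code{Y_{j+1}}$. Its progress determines where the open cells should be.

\begin{definition}[Cage]
Given a tape of $M_1$, let $n_j$ be the number of cells of colony $i_j$ whose
value is $Y_{j+1}(i_j)$ (put $n_L=0$). The \df{cage} is the interval
\begin{gather*}
 K_j=\bigl[(c_j-3)Q,\,(c_j+4)Q\bigr)+(c_{j+1}-c_j)\,\sigma(n_j),\\
 \text{where}\quad\sigma(n)=\min\bigl(Q,\max(0,5n-Q)\bigr).
\end{gather*}
\end{definition}

The cage has length $7Q$. If $n_j\le Q/5$, it consists of the seven colonies
centered at $c_j$. If $n_j\ge2Q/5$, it consists of the seven centered at
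$c_{j+1}$. Changing one cell of the tape moves it by at most $5$.

The configuration $\varphi_*(x)$ has data $\code{Y_0}$, and its open cells are
those of colonies $-3,\dots,3$. The starting state is fresh. The map $f$ takes a
cell to the $\Sigma_2$-component of its value.

\subsection{The program of a round}\label{sec:round}

Voting is done with the algorithm of Misra and Gries~\cite{MG}. In one pass over a
sequence, using two stored values and two counters, it finds at most two
candidates, among which is every value filling more than a third of the sequence.
A second pass counts the candidates. So we can find a most frequent value whenever
its frequency exceeds $1/3$.

Let the round start at cell $p$. Let $J$ be the maximal interval of open cells
containing $p$, empty if $p$ is closed.

\begin{description}
\item[Survey.] Find the ends of $J$. If $|J|<7Q$, go to Dig. If $|J|>8Q$, abort.

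\item[Read.] Over the cells of $J$ with nonblank data, find the most frequent
residue modulo $Q$ of the address minus the distance from the left end of $J$. Use
it to locate the colony boundaries. Find a most frequent value in each colony
contained in $J$. Interpret these values as a piece of some tape $Y_m$, apply
(S3), count $n_m$, and so locate $K_m$. If $K_m\not\subseteq J$, go to Dig.

\item[Trim.] On each side of $K_m$, close the outermost $\beta$ cells of
$J\setminus K_m$ (all of them, if there are fewer). If some cell of
$J\setminus K_m$ is still open, go to Finish.

\item[Repair.] In the colonies contained in $K_m$, other than $i_m$, consider the
cells whose data differs from $\code{Y_m}$. Correct $\beta$ of them (all, if there
are fewer). If some remain, go to Finish.

\item[Paint.] Skip this if $Y_m$ is the last tape. In colony $i_m$, consider the
cells whose data differs from $\code{Y_{m+1}}$, and write $\code{Y_{m+1}}$ into
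$\beta$ of them (all, if there are fewer). This moves $K_m$ by at most $5\beta$.
Open the cells that enter $K_m$ and close those that leave it.

\item[Finish.] End the round in the middle of $K_m$.

\item[Dig.] Open the first $\beta$ closed cells of $[p,\infty)$ and the first
$\beta$ closed cells to the left of $p$. End the round at $p$.
\end{description}

The machine never knows the number $m$, and all positions are kept relative to
$p$. The program respects (R1), since it turns back at every closed cell that it
does not open. It respects (R2), since it closes cells only from an end of an open
interval inwards, after turning at the closed cell beyond that end. Its first step
does not depend on $\Dir$ or $\Behind$. It changes at most
$2\beta+\beta+\beta+10\beta=14\beta$ cells.

The program makes a constant number of passes and uses a constant number of
registers. We fix an absolute integer constant $c\ge1$ such that every round
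confined to $8Q$ cells is completed within $W=cQ$ steps. The size of $M_1$ is then
as claimed. Finally, put
\begin{equation}\label{eq:V}
 V_0=135\,WQ/\beta,\qquad V=30V_0 .
\end{equation}
By~\eqref{eq:par}, $V$ is an absolute constant times $k^2\beta$.

\section{Faults}\label{sec:faults}

From now on, fix a $(k,\beta,V)$-noisy history of $M_1$ starting from
$\varphi_*(x)$.

\subsection{Segments}

We cut the history into consecutive \df{segments}. The times at which they start
are called \df{boundaries}.

\begin{definition}[Segments]
Suppose a segment starts at time $t$. If the state is fresh and the round starting
at $t$ contains no fault, the segment is this round, and is called a \df{good
round}. Otherwise the segment is \df{bad}. Its first fault $s\ge t$ is its
\df{seed}. It contains steps $t,\dots,s+\beta-1$, and ends at the first time
$\ge s+\beta$ at which the state is fresh or the next step is a fault.
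\end{definition}

Every segment starts in a fresh state or with a fault. Distinct seeds are at least
$\beta$ apart, so
\begin{equation}\label{eq:seeds}
 \text{any $V$ consecutive steps contain at most $k$ seeds.}
\end{equation}

\begin{lemma}[Segment]\label{lem:segment}
A segment lasts at most $3W$ steps and changes at most $32\beta$ cells. The
interval it visits contains at most $32\beta$ cells that were closed at its start.
\end{lemma}

\begin{proof}
A bad segment consists of steps $s,\dots,s+\beta-1$ and two fault-free stretches.
By (R3), each stretch has at most $W+1$ steps and $14\beta$ changes. A good round
is one such stretch. This gives the first two bounds.

Let $P$ consist of the cells changed in the segment and, if it is bad, the cells
observed in steps $s,\dots,s+\beta$. Then $|P|\le29\beta+1$. If the head enters and
then leaves a closed cell outside $P$ during the segment, neither step is a fault.
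So $\Dir$ is truthful, and (R1) sends the head back. Such a cell is never passed,
and can only be an endpoint of the visited interval. Since $29\beta+3\le32\beta$,
the last bound follows.
\end{proof}

\subsection{Integrity}

We assign to each boundary the number $j$ of its work period. It is $0$ at time
$0$. It increases by one at the end of each good round that reads $Y_{j+1}$ and
reaches Paint, and at no other time. If the schedule is finite, period $L$ lasts
forever and is called the \df{last} period. A segment belongs to the period of the
boundary at which it starts.

\begin{definition}[Admissible boundary]
At a boundary of period $j$, write $K=K_j$. A cell $p$ is \df{wrong} if it is open
and outside $K$, or closed and inside $K$, or if its data is neither
$\code{Y_j}(p)$ nor $\code{Y_{j+1}}(p)$. Let $\Psi$ be the number of closed cells
in the smallest interval containing $K$ and the head. The boundary is
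\df{admissible} if $\Psi\le g$ and every colony has at most $g$ wrong cells. The
\df{zone} of period $j$ is the union of colonies $c_j-5,\dots,c_j+5$.
\end{definition}

At time $0$ there are no wrong cells, and $\Psi=0$.

\begin{lemma}[Reach]\label{lem:reach}
At an admissible boundary, an interval that contains $K$ and has at most $2g$
closed cells extends at most $4g$ beyond $K$ on either side. In particular, the
next segment stays in the zone.
\end{lemma}

\begin{proof}
The $4g+1$ cells next to $K$ on either side meet at most two colonies. So at most
$2g$ of them are open, and more than $2g$ are closed. The interval spanned by $K$
and the cells visited in the next segment has at most $\Psi+32\beta\le2g$ closed
cells, by Lemma~\ref{lem:segment}. Finally, $K$ lies in colonies
$c_j-4,\dots,c_j+4$, and $4g<Q$.
\end{proof}

\begin{lemma}[Burst]\label{lem:bad}
A bad segment starting at an admissible boundary makes at most $352\beta$ cells
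wrong, all in the zone, and increases $\Psi$ by at most $224\beta$.
\end{lemma}

\begin{proof}
At most $32\beta$ cells change, so the cage moves by at most $160\beta$. A cell can
become wrong only by changing, or by entering or leaving the cage. This gives
$32\beta+320\beta$ cells.

The interval defining the new $\Psi$ is contained in the union of the interval
defining the old one, the visited interval, and the cells entering the cage. A
cell of the visited interval that is closed at the end was closed at the start or
has been changed. Hence $\Psi$ grows by at most $32\beta+32\beta+160\beta$.
\end{proof}

\subsection{Good rounds}

\begin{lemma}[Reading]\label{lem:read}
Suppose a good round starts at an admissible boundary of period $j$, and
$|J|\ge7Q$. Then $|J|<8Q$, and Read finds the true colony boundaries and a piece of
$Y_m$, where $m\in\{j,j+1\}$ (in the last period, $m=j$). Moreover, $K_m=K$. If
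$m=j+1$, then $n_j\ge2Q/5$ and $n_{j+1}\le g$.
\end{lemma}

\begin{proof}
The interval spanned by $K$ and $J$ has $\Psi$ closed cells. By
Lemma~\ref{lem:reach}, $J$ extends at most $4g$ beyond $K$ on either side. Thus
$|J|<8Q$, and $J$ meets at most nine colonies. Since $|J|\ge|K|$, it also contains
all of $K$ except possibly $4g$ cells at an end. Hence it contains every colony
within distance $1$ of $c_j$ or $c_{j+1}$.

By (S2), colony $c_{j+1}$ supplies at least $Q-g$ votes for the true residue. At
most $9g<Q-g$ cells of $J$ vote otherwise. So the boundaries are found correctly.

In a colony $i\ne i_j$, at least $Q-g$ cells have the value $Y_j(i)$. In colony
$i_j$, at least $Q-g$ cells have the value $Y_j(i_j)$ or $Y_{j+1}(i_j)$. One of
these two wins, with at least $(Q-g)/2\ge2Q/5$ votes. So the round reads a piece of
$Y_j$ or $Y_{j+1}$ that is long enough for (S3).

If $m=j$, then $K_m=K$ by definition. If $m=j+1$, we have just seen that
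$n_j\ge2Q/5$. As $i_{j+1}\ne i_j$, all cells counted by $n_{j+1}$ are wrong, so
$n_{j+1}\le g\le Q/5$. Both $K_j$ and $K_{j+1}$ therefore consist of the seven
colonies centered at $c_{j+1}$.
\end{proof}

\begin{lemma}[Correction]\label{lem:good}
A good round starting at an admissible boundary of period $j$ is not aborted.
\begin{enumerate}[\upshape(a)]
\item If $\Psi>0$, the round digs. It makes at most $2\beta$ cells wrong, all in
the zone, and decreases $\lceil\Psi/\beta\rceil$.
\item If $\Psi=0$, the round proceeds to Trim; we call it \df{productive}. It makes
no cell wrong, and ends with $\Psi=0$.
\item If the round ends period $j$, then afterwards the colonies within distance
$3$ of $c_{j+1}$, except possibly $i_{j+1}$, have no wrong cells, and the maximal
open interval containing the head is the cage.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Psi=0$ exactly when $K\subseteq J$. By Lemma~\ref{lem:read}, the program
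therefore goes to Trim if $\Psi=0$, and to Dig otherwise. In either case, the
interval spanned by $K$ and the cells the program visits has at most
$\Psi+12\beta\le2g$ closed cells. By Lemma~\ref{lem:reach}, its length is less than
$8Q$. So the round is completed within $W$ steps and is not aborted.

Dig leaves the data, the cage and the head position unchanged. It opens $2\beta$
cells, and at least $\min(\beta,\Psi)$ of them are counted by $\Psi$. This proves
(a).

Now let $\Psi=0$. Trim closes only cells outside $K$. If $m=j$, Repair and Paint
write $\code{Y_j}$ or $\code{Y_{j+1}}$, and every movement of the cage is matched by
the flags. If $m=j+1$, Repair writes $\code{Y_{j+1}}$. This cannot decrease $n_j$,
so the cage stays where it is.

If $m=j+1$ and the round reaches Paint, then all colonies of the cage except
$i_{j+1}$ carry exactly $\code{Y_{j+1}}$. This includes colony $i_j$, so replacing
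$j$ by $j+1$ makes no data wrong. Paint then writes $\code{Y_{j+2}}$, which is
allowed in the new period. It leaves $n_{j+1}\le g+\beta\le Q/5$, so the cage does
not move. Trimming was complete, so both neighbors of the cage are closed. This
proves (c).

In all cases the round ends inside a completely open cage, which completes the
proof of (b).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{One work period}

At a boundary of period $j$, let $D$ be the number of cells in the zone whose data
differs from $\code{Y_{j+1}}$, plus the number of open cells in the zone outside
$K$. Thus $0\le D\le22Q$.

\begin{lemma}[Progress]\label{lem:progress}
Consider consecutive segments of period $j$, all starting at admissible
boundaries, the first with $\Psi=0$. Suppose $b$ of them are bad.
\begin{enumerate}[\upshape(a)]
\item At all their boundaries $\Psi\le224b\beta$. Together they make at most
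$800b\beta$ cells wrong, all in the zone.
\item Suppose $b\le k+1$. If $j$ is not the last period, they take at most $V_0$
steps. In the last period the same holds, provided none of them, except possibly
the final one, is a round that reaches Paint.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:bad} and~\ref{lem:good}, a bad segment raises
$\lceil\Psi/\beta\rceil$ by at most $224$, a digging round lowers it, and a
productive round leaves it at $0$. So $\Psi\le224b\beta$, and at most $224b$ rounds
dig. At most $352b\beta+2\beta\cdot224b=800b\beta$ cells become wrong. This proves
(a).

A bad segment raises $D$ by at most $64\beta+160\beta$, and a digging round by at
most $2\beta$. So the total increase is at most $800b\beta$. Consider a productive
round other than the final segment of our sequence; it does not end the period.
Each cell it trims, repairs or paints lowers $D$ by one, and moving the cage does
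not raise $D$. Call the round \df{fast} if it lowers $D$ by at least $\beta$, and
\df{slow} otherwise. There are at most $22Q/\beta+800b$ fast rounds.

A round that goes to Finish from Trim or Repair is fast. So a slow round reaches
Paint, and under our proviso there is none in the last period. In any other period,
a slow round reads $Y_j$, since it does not end the period. It paints fewer than
$\beta$ cells, and so completes colony $i_j$. If the next segment is a good round,
that round reads $Y_{j+1}$ and cannot be slow. Hence no two consecutive segments
are slow.

At most $b+224b+(22Q/\beta+800b)+1$ segments are not slow. The total number is
therefore at most
\[
 44Q/\beta+2050b+3\le45Q/\beta,
\]
by~\eqref{eq:par} and $b\le k+1$. Each takes at most $3W$ steps, and (b) follows
from~\eqref{eq:V}.
\end{proof}

\subsection{Damage does not accumulate}

\begin{lemma}[Recovery]\label{lem:recovery}
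Every period other than the last takes at most $V_0$ steps. All boundaries of these
periods, and the first boundary of the last period, are admissible and have at most
$G$ wrong cells in each colony.
\end{lemma}

\begin{proof}
We use induction over the boundaries. Consider one of the boundaries in question,
in period $j$, and assume all earlier ones are admissible. Every period starts with
$\Psi=0$. No period has had more than $k$ bad segments so far. Otherwise its initial
part, through the $(k+1)$-st bad segment, would take at most $V_0\le V$ steps by
Lemma~\ref{lem:progress}(b), contradicting~\eqref{eq:seeds}. By
Lemma~\ref{lem:progress}(a), we now have $\Psi\le224k\beta\le g$, and each period has
made at most $800k\beta$ cells wrong, all in its own zone.

Fix a colony $z$. Let $l\le j$ be the latest period at whose first boundary $z$ had
no wrong cells; period $0$ has this property. We claim that $c_u\ne z$ for $l<u<j$.
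Indeed, if $c_u=z$, then $z$ is within distance $3$ of both $c_u$ and $c_{u+1}$, and
by (S1) it is not equal to both $i_u$ and $i_{u+1}$. By Lemma~\ref{lem:good}(c), it
has no wrong cells at the start of period $u$ or of period $u+1$. This contradicts
the choice of $l$.

By (S4), colony $z$ belongs to the zone of at most $A+2$ of the periods
$l,\dots,j$. So it has at most $800(A+2)k\beta=G$ wrong cells. This completes the
induction. The bound on the duration follows from Lemma~\ref{lem:progress}(b).
\end{proof}

\subsection{Guarding the result}

For $k>1$ there is no last period, and the analysis is complete. For $k=1$ the cage
eventually stays at the origin forever, where feathering no longer protects its
surroundings. This is where rule (R2) is needed.

Define the \df{room} as the maximal open interval containing the observed cell, if
that cell is open. Otherwise it is the maximal open interval containing the cell the
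head has just left, and is empty if that cell is closed too.

\begin{lemma}[Room]\label{lem:room}
A fault-free step that follows a fault-free step adds no cell to the set of open
cells outside the room.
\end{lemma}

\begin{proof}
The fields $\Dir$ and $\Behind$ are truthful. If the observed cell is open and stays
open, the room does not change. The same holds, by (R1), if it is closed and stays
closed. If the step opens the cell, the new room contains this cell and the old room.
If it closes the cell, then by (R2) the cell is an end of the old room, and the new
room is the rest of the old one.
\end{proof}

In the last period, $K$ is the union of colonies $-3,\dots,3$. Call a boundary
\df{calm} if the state is fresh, the head is in $K$, the room is $K$, and $K$ has no
wrong cells. The first boundary of the last period is calm, by
Lemma~\ref{lem:good}(c). A good round of this period that reaches Paint ends at a calm
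boundary. From an admissible calm boundary, and until a fault occurs, the machine
changes no cell and keeps the head within distance $1$ of $K$.

\begin{lemma}[Last period]\label{lem:last}
Let $k=1$. All boundaries of the last period are admissible. Each seed $s$ in this
period is followed by a calm boundary no later than time $s+V_0$.
\end{lemma}

\begin{proof}
Let $H$ be the set of open cells outside $K$ at the start of the period. It has at
most $G$ cells in each colony. Let $S$ be the set of cells outside $K$ within
distance $\beta+1$ of $K$. We prove the lemma by induction over the boundaries,
together with two further claims:
\begin{enumerate}[(i)]
\item In this period the head stays within distance $2G$ of $K$.
\item At a calm boundary, all open cells lie in $K\cup H\cup S$.
\end{enumerate}

Good rounds from calm boundaries preserve all of this. So consider a bad segment that
starts at a calm boundary and has seed $s$, and follow the history up to the next calm
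boundary. Since $k=1$, steps $s+\beta,\dots,s+V-1$ contain no fault. Hence every further
segment starting by time $s+V_0$ is good. As long as the boundaries are admissible,
Lemma~\ref{lem:progress} applies with $b=1$, and part (b) shows that a calm boundary is
reached by time $s+V_0$.

At each boundary on the way, $\Psi\le224\beta$. By (ii) and
Lemma~\ref{lem:progress}(a), each of the two colonies adjacent to $K$ has at most
$G+(\beta+1)+800\beta$ open cells. The interval spanned by $K$ and the cells visited in
the next segment has at most $224\beta+32\beta$ closed cells. It thus extends at most
$G+1058\beta\le2G$ beyond $K$, which preserves (i).

By (i), a wrong cell outside $K$ was wrong at the start of the period or is within
distance $2G$ of $K$. So a colony outside $K$ has at most $3G=g$ wrong cells. Inside
$K$ there are at most $800\beta$. Hence the next boundary is admissible.

It remains to verify (ii). Steps $s,\dots,s+\beta$ observe only cells of $K\cup S$. So
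through the end of step $s+\beta$, all open cells lie in $K\cup H\cup S$. Step
$s+\beta$ is not a fault, and from then on Lemma~\ref{lem:room} keeps the open cells
outside the room within this set. At the calm boundary the room is $K$, and (ii)
follows.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $j_0=27T$ if $k>1$, and $j_0=L\le27T$ if $k=1$. By Lemma~\ref{lem:feather}(a),
every tape $Y_j$ with $j\ge j_0$ has $\Sigma_2$-component $M_2(x,T).\tape$. By
Lemma~\ref{lem:recovery}, period $j_0$ starts by time $27TV_0\le VT\le t$.

The latest boundary up to time $t$ is admissible, by Lemmas~\ref{lem:recovery}
and~\ref{lem:last}, and at most $32\beta\le g$ cells have changed since then. So in
each colony at least $Q-2g=0.98Q$ cells show the correct symbol. This proves (a).

Let $k=1$, and suppose the $V$ steps preceding time $t$ contain no fault. If the last
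period has a seed before time $t$, the latest one is before $t-V$, and
Lemma~\ref{lem:last} gives a calm boundary between it and $t$. If it has none, take the
first boundary of the period. In both cases the tape has not changed between a calm
boundary and time $t$. So cell $0$ has data $\code{Y_L}(0)$, which proves (b).
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We show that the adversary can confine the head forever to one side of a short
interval. Which side it is depends on the machine, but not on the tape.

Let $V\le k^2\beta/256$, and assume for the moment that $k\ge16$. Put
\[
 w=\beta\lfloor k/16\rfloor,\qquad Z=[a,a+w].
\]
Then $w\ge k\beta/32$, so $2V/w\le k/4$. A \df{left part} is a content of the cells to
the left of $Z$, and a \df{right part} is a content of the cells to its right.

\begin{definition}[Holding run]
A left part is \df{holdable} if there is a run of $V$ steps, with at most $k/4$ faults,
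in which the head never goes to the right of $Z$, and which starts with this left part,
with $Z$ blank, and with the head in $Z$ in some state. Holdable right parts are defined
symmetrically.
\end{definition}

\begin{lemma}[Dichotomy]\label{lem:dich}
All left parts are holdable, or all right parts are holdable.
\end{lemma}

\begin{proof}
It suffices to show that, given any left part and any right part, one of the two is
holdable. Put them around a blank $Z$, place the head at $a$ in any state, and run $M$
for $2V$ steps without faults. One of the $w$ borders between consecutive cells of $Z$
is crossed at most $2V/w\le k/4$ times. At least $V$ of the steps are performed on the
same side of this border.

Keep only the first $V$ steps performed on that side. Replace each of them that crosses
the border with a step that writes the same symbol, leaves the head in place, and enters
the state in which the head next comes back (any state, if it does not come back). The
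result is a run with at most $k/4$ faults that stays on one side of the border. It
starts at the position and in the state of the first step kept, when the cells on that
side are still unchanged. So the part on that side is holdable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $k<16$, then $V\le k\beta$, and every history is $(k,\beta,V)$-noisy. Keeping the
head at $0$, with the same states and symbols in both histories, proves (a). Stopping the
faults at time $t-V$ proves (b).

Let $k\ge16$. Run both histories without faults until the head enters $Z$. Up to that
time they perform the same steps, and if the head never enters $Z$ we are done.

Suppose all left parts are holdable, and fix a holding run for each. We repeat the
following \df{epoch}, which starts with the head in $Z$.
\begin{enumerate}[1.]
\item In at most $4w$ steps inside $Z$, all possibly faulty, erase $Z$ and set up the
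head position and state that begin the holding run of the current left part.
\item Perform the $V$ steps of that run.
\item Continue without faults until the head is in $Z$. This may happen at once, or
never.
\end{enumerate}
The faults of one epoch are covered by $4w/\beta+k/4\le k/2$ intervals of length
$\beta$. An epoch has at least $V$ steps, so $V$ consecutive steps meet at most two
epochs. The histories are therefore $(k,\beta,V)$-noisy. The head never passes $a+w$,
and both histories perform the same steps forever.

Otherwise, by Lemma~\ref{lem:dich}, all right parts are holdable. We then use the mirror
image of these epochs, separately in each history. The head never returns to the cells
$<a$, so these keep the common content they had when it entered $Z$. This proves (a).

For (b), stop the faults at time $t-V$. If the left parts are holdable, or if the head
has not entered $Z$ by then, it does not pass $a+w+V$ before time $t$, and the two
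histories still perform the same steps. In the remaining case the head is at a position
$\ge a$ at time $t-V$ in both histories, and cannot change a cell $<a-V$ by time $t$.
\end{proof}

\section{Conclusions and future work}

A one-tape Turing machine can tolerate $k$ bursts of length $\beta$ in every window of
$V$ steps when $V$ is at least a large constant times $k^2\beta$, and in general it
cannot when $V$ is below a small constant times $k^2\beta$. Thus a constant fraction of
all steps may be faulty if the faults come in isolated bursts, however long. If they may
be scattered, the tolerable fraction in windows of length $V$ is only
$\Theta(V^{-1/2})$. In particular, the constant fault rate of~\cite{CG21} has no
worst-case counterpart over long windows.

Our machine, like that of~\cite{CG12}, grows with the parameters of the noise. We do not
know the best $V$ for a single machine in which only the code depends on $k$ and $\beta$.
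We also made no attempt to optimize the constants. Finally, it would be interesting to
see whether budgeted rounds can serve as one level of a hierarchical construction, and
reduce the slowdown of~\cite{CG21} under random faults to a power of the logarithm.

\end{document}
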